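\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\whp}{w.h.p.}
\newcommand{\wop}{w.o.p.}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbf G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wsat}{wsat}
\DeclareMathOperator{\dist}{dist}

\title{How dense must a random graph be for a tree to activate it?\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanning tree activates a graph $G$ if the other edges of $G$ can be inserted one at a time so that each of them closes a triangle. Kor\'andi and Sudakov asked for which $p$ the random graph $G_{n,p}$ is likely to have such a tree. Cohen Antonir, Peled, Shapira, Tyomkyn and Zhukovskii showed that the threshold is $n^{-1/3-o(1)}$, using the theory of fundamental groups of random clique complexes. By a separate argument, they found its order of magnitude for trees of diameter at most $n^{1/18-\eps}$.

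We give one short, elementary proof of both results. It needs no assumption on the diameter, and so it also shows that the threshold is $\Theta(n^{-1/3})$. The main step is to carry an isoperimetric inequality along the activation process, one edge at a time.
\end{abstract}

\section{Introduction}

Graph bootstrap percolation goes back to the work of Bollob\'as~\cite{Bol} on weak saturation. Fix graphs $F$ and $G$. Initially, the edges of some spanning subgraph $H\subseteq G$ are \emph{active}. Any further edge of $G$ may be activated once it forms a copy of $F$ with edges that are already active. The \emph{weak saturation number} $\wsat(G,F)$ is the least number of edges in a graph $H$ from which all of $G$ can be activated.

We consider only $F=K_3$, and write $H\to G$ if $H$ activates all of $G$. An activated edge never joins two components. Hence a connected $n$-vertex graph has $\wsat(G,K_3)\ge n-1$, with equality exactly when $T\to G$ for some spanning tree $T$. This is the case for $G=K_n$.

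\paragraph{Random graphs.}
Kor\'andi and Sudakov~\cite{KS} proved that, for constant $p$, the weak $K_s$-saturation numbers of $G_{n,p}$ and $K_n$ agree \whp,\footnote{An event holds \whp\ (with high probability) if its probability is $1-o(1)$ as $n\to\infty$.} and asked how small $p$ may be taken. Bidgoli, Mohammadian, Tayfeh-Rezaie and Zhukovskii~\cite{BMTZ} showed that there is a threshold $p_{K_s}$, and placed $p_{K_3}$ between $n^{-1/2+o(1)}$ and $n^{-1/3+o(1)}$. The exponent was then determined in~\cite{CPSTZ}, whose two main theorems we state together.

\begin{theorem}[Cohen Antonir, Peled, Shapira, Tyomkyn, Zhukovskii~\cite{CPSTZ}]\label{th:old}
Let $\eps>0$ be fixed and $\G\sim G_{n,p}$.
\begin{enumerate}
\item For $p\ge(1+\eps)n^{-1/3}$, \whp\ some tree of diameter $4$ activates $\G$.
\item For $p<n^{-1/3-\eps}$, \whp\ no tree activates $\G$.
\item For $p<(2^{-7/3}-\eps)n^{-1/3}$, \whp\ no tree of diameter at most $n^{1/18-\eps}$ activates $\G$.
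\end{enumerate}
\end{theorem}

\subsection{New results}

We give a short proof of Theorem~\ref{th:old} in the following stronger form.

\begin{theorem}\label{th:main}
Let $\eps>0$ be fixed, $p=p(n)\in[0,1]$, and $\G\sim G_{n,p}$.
\begin{enumerate}
\item For $p\ge(1+\eps)n^{-1/3}$, \whp\ some spanning tree of diameter $4$ activates $\G$.
\item For $p\le(1/4-\eps)n^{-1/3}$, \whp\ no spanning tree activates $\G$.
\end{enumerate}
In particular, $p_{K_3}=\Theta(n^{-1/3})$.
\end{theorem}

Since $1/4>2^{-7/3}$, the second part implies both 0-statements of Theorem~\ref{th:old}. Removing the restriction on the diameter was left open in~\cite[Section~6.3]{CPSTZ}. The only results we quote are textbook facts and an exponential tail bound for the giant component, the latter only in the first part.

\subsection{Methodology: area modulo two}

In~\cite{CPSTZ}, the second part of Theorem~\ref{th:old} is deduced from a theorem of Babson~\cite{Bab} and of Costa, Farber and Horak~\cite{CFH}: in that range, the clique complex of $G_{n,p}$ is \whp\ not simply connected. That theorem rests on a homotopy classification of sparse $2$-complexes and on Gromov's local-to-global principle~\cite{Gro}. The third part is proved by enumerating diagrams of activation processes, and by merging and pruning subprocesses while keeping a given cycle contractible.

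We dispense with homotopy, and we do not count processes. The \emph{area} of a cycle will be the least number of triangles whose sum modulo $2$ is that cycle. For $p$ near $n^{-1/3}$, the triangles of $\G$ \whp\ span its cycle space~\cite{DHK}, so every area is finite. The obstruction to activation lies in how large the areas are.

Let $\lambda=\ln^2n$. A single first moment estimate shows that some $4$-cycle has area more than $5\lambda$. It also shows that there is a gap: an $\ell$-cycle of area at most $10^5\lambda^2$ has area at most $\lambda\ell$. Now suppose that a tree activates $\G$. We prove that, at every moment of the process, all closed walks in the graph of active edges satisfy
\[
 \text{area}\le\lambda\cdot\text{length}+10^{-4}\cdot\text{length}^2 .
\]
This is trivial for the tree, and one new edge can spoil it by a factor of at most $4$. The gap wins this factor back for short walks. A long walk still has so little area that it can be cut, along a short path, into two substantially shorter walks, and induction on the length applies. So the inequality holds in $\G$ itself, which is impossible because of the $4$-cycle.

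\subsection{Related work: isoperimetry and closed walks}

The plan of combining a first moment bound with a local-to-global step is taken from~\cite{CPSTZ}. So is the idea of counting by means of triangulated polygons and walks that cover a tree twice. We count these walks with the encoding that F\"uredi and Koml\'os~\cite{FK} devised for random matrices; see also Vu~\cite{Vu}.

Lemma~\ref{lem:rectangle} is a discrete form of an inequality of Besicovitch~\cite{Bes}, proved by the parity argument of Sperner's lemma. Cutting a loop with this inequality is a familiar device in geometry, see e.g.~\cite{LNR}. In particular, Bowditch~\cite{Bow} derived from it, and from subadditivity of area, Gromov's theorem that a subquadratic isoperimetric inequality implies a linear one. Bader, Kropholler and Vankov~\cite{BKV} applied Bowditch's result to homological area. What we add is the induction along the activation process, which supplies at each step the a priori bound that such a cutting argument needs.

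For the 1-statement we use the tree of~\cite[Section~3]{CPSTZ} and a variant of the exposure argument given there. A single claim now handles all edges, so that Spencer's extension theorem is not needed.

\subsection{Organisation}

Section~\ref{sc:pre} defines area and lists the facts about random graphs that we use. The two parts of Theorem~\ref{th:main} are proved in Sections~\ref{sc:one} and~\ref{sc:zero}. Section~\ref{sc:remarks} treats the Linial--Meshulam complex and mentions what remains open.

\section{Preliminaries}\label{sc:pre}

\subsection{Fillings and area}

We regard sets of edges as vectors over $\mathbb F_2$. The edge sets in which all degrees are even form the \emph{cycle space} of a graph. Each of them is an edge-disjoint union of cycles. For a connected graph with $v$ vertices and $e$ edges, this space has dimension $e-v+1$.

For a walk $W$, let $|W|$ be its length and let $[W]$ be the set of edges that it traverses an odd number of times. If $W$ is closed, then $[W]$ lies in the cycle space. \emph{Cycles} have no repeated vertices, and we view them both as closed walks and as edge sets. For a set $F$ of triangles, $\partial F$ denotes the sum of their edge sets.

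\begin{definition}[Filling and Area]
Let $W$ be a closed walk in a graph $H$. A \emph{filling} of $W$ in $H$ is a set $F$ of triangles of $H$ with $\partial F=[W]$. It is \emph{reduced} if its triangles are linearly independent. The \emph{area} $a_H(W)$ is the least size of a filling of $W$ in $H$, or $\infty$ if there is none.
\end{definition}

A filling of least size is reduced, since a subset with sum zero could be deleted from it. Taking symmetric differences of fillings shows that area is subadditive:
\begin{equation}\label{eq:subadd}
 [W]=[W_1]+\dots+[W_m]\quad\Longrightarrow\quad a_H(W)\le a_H(W_1)+\dots+a_H(W_m).
\end{equation}

\subsection{Random graphs}

An event holds \emph{with overwhelming probability} (\wop) if it fails with probability $n^{-\omega(1)}$. Such estimates survive union bounds over polynomially many events. By the Chernoff bound, a binomial random variable with mean $\mu\ge n^{\Omega(1)}$ is \wop\ equal to $(1+o(1))\mu$.

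The next two facts are classical applications of the second moment method; see \cite[Section~4.4]{AS} and \cite[Chapter~3]{JLR}.

\begin{claim}\label{cl:classical}
If $np\le\frac12\ln n$, then \whp\ $G_{n,p}$ has an isolated vertex. If $np\to\infty$, then \whp\ $G_{n,p}$ has $(1+o(1))(np)^4/8$ cycles of length $4$.
\end{claim}

Finally, we use the following special case of \cite[Theorem~1.4]{BJR}; see also O'Connell~\cite{OC}.

\begin{theorem}[Bollob\'as, Janson, Riordan~\cite{BJR}]\label{th:giant}
Fix $c>1$ and $\eta>0$, and let $\beta=\beta(c)\in(0,1)$ solve $\beta=1-e^{-c\beta}$. If $Nq\to c$ as $N\to\infty$, then with probability $1-e^{-\Omega(N)}$ the largest component of $G_{N,q}$ has at least $(\beta-\eta)N$ vertices and every other component has at most $\eta N$ vertices.
\end{theorem}

\section{Proof of Theorem~\ref{th:main}, part 1}\label{sc:one}

Let $p=(1+\eps)n^{-1/3}$ and $\G\sim G_{n,p}$. We find \whp\ a spanning tree $T\subseteq\G$ of diameter $4$ that activates every graph on $[n]$ containing $\G$. By the usual coupling, this covers all larger $p$ too.

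Put $\beta=\beta((1+\eps)^3)$, and call a vertex set \emph{large} if it has at least $\beta np^2/2$ elements. Note that this bound exceeds $\beta/(2p)$. By Theorem~\ref{th:giant} with $\eta=\beta/3$, for any fixed set $U$ of size $(1+o(1))np^2$,
\begin{equation}\label{eq:giant}
 \text{\wop\ $\G[U]$ has exactly one large component.}
\end{equation}

Fix a vertex $r$, and let $A=N(r)$ and $B=[n]\setminus(A\cup\{r\})$. To each $y\ne r$ we assign a set $S(y)\subseteq N(y)\cap A$. For $y\in A$ it is all of $N(y)\cap A$. For $y\in B$ it is the vertex set of a largest component of $\G[N(y)\cap A]$, with ties broken by a fixed rule. Exposing the edges at $r$ and $y$ first and then applying~\eqref{eq:giant}, we see that \wop
\begin{equation}\label{eq:unique}
 \text{every $S(y)$ is large, and for $y\in B$ it is the only large component of $\G[N(y)\cap A]$.}
\end{equation}

\begin{claim}\label{cl:link}
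W.h.p.\ any two distinct vertices $y,y'\ne r$ have a common neighbour $x\in B$ such that $S(x)$ meets both $S(y)$ and $S(y')$.
\end{claim}

\begin{proof}
It suffices to find $x$ \wop\ for a fixed pair $y,y'$. We expose edges in three rounds.

First expose all pairs containing $r$, $y$ or $y'$, and then all pairs inside $A\cap(N(y)\cup N(y'))$. This determines $S(y)$ and $S(y')$. W.o.p.\ these two sets are large, the set
\[
 A'=A\setminus\bigl(N(y)\cup N(y')\cup\{y,y'\}\bigr)
\]
has size $(1+o(1))np$, and $y,y'$ have at least $m=\lceil\ln^2n\rceil$ common neighbours in $B$. Choose $m$ of them, $x_1,\dots,x_m$. Choose also disjoint sets $Z\subseteq S(y)$ and $Z'\subseteq S(y')$ that avoid $y,y'$ and have at least $\beta/(5p)$ elements each.

Next expose the pairs between $\{x_1,\dots,x_m\}$ and $A'$, and then the pairs inside $A'$. Let $U_i$ consist of the vertices of $A'$ whose only neighbour among $x_1,\dots,x_m$ is $x_i$. These sets are disjoint, and $|U_i|\sim\mathrm{Bin}(|A'|,p(1-p)^{m-1})$ is \wop\ $(1+o(1))np^2$. By~\eqref{eq:giant}, \wop\ each $\G[U_i]$ has a large component, with vertex set $Q_i$, say.

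Finally expose the pairs between $Z\cup Z'$ and $A'\cup\{x_1,\dots,x_m\}$, none of which has been examined so far. Call $z\in Z\cup Z'$ \emph{$i$-good} if it is adjacent to $x_i$ and has a neighbour in $Q_i$. These events are independent over all pairs $(z,i)$, and each has probability at least $p(1-e^{-\beta/2})$. So the probability that both $Z$ and $Z'$ contain an $i$-good vertex is at least a positive constant, independently for each $i$. Hence, with probability $1-e^{-\Omega(m)}$, there are an index $i$ and $i$-good vertices $z\in Z$, $z'\in Z'$.

The set $Q_i\cup\{z,z'\}$ is then a large connected subset of $N(x_i)\cap A$. Unless~\eqref{eq:unique} fails, it lies in $S(x_i)$, and we take $x=x_i$.
\end{proof}

Let $T$ consist of all edges at $r$ and, for each $y\in B$, one edge from $y$ to $S(y)$. This is a spanning tree of depth $2$. Its diameter is \whp\ exactly $4$, since a spanning tree of smaller diameter has a vertex of degree at least $n/2$. We activate edges in the following order.
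\begin{enumerate}
\item Every edge inside $A$, using its triangle with $r$.
\item Every edge from $y\in B$ to $S(y)$. This is possible because one such edge is in $T$, and $S(y)$ is connected by active edges. Now each $y\ne r$ is joined to all of $S(y)$ by active edges.
\item Every edge $xy$ with $x,y\ne r$ and $S(x)\cap S(y)\ne\emptyset$, using a vertex of this intersection.
\end{enumerate}
By Claim~\ref{cl:link}, any two vertices other than $r$ are now joined by a path of two active edges. Moreover, $r$ is within distance $2$ of every vertex in $T$. So any further edge closes a triangle with two active edges, and $T$ activates every graph on $[n]$ containing $\G$.\qed

\section{Proof of Theorem~\ref{th:main}, part 2}\label{sc:zero}

We count reduced fillings in Section~\ref{sc:count}, and deduce two typical properties of $G_{n,p}$ in Section~\ref{sc:moment}. Section~\ref{sc:global} is deterministic: it shows that no tree activates a graph with these two properties.

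\subsection{Counting fillings}\label{sc:count}

Consider a closed walk $W=(x_0,x_1,\dots,x_k=x_0)$ and a triangulation, by diagonals, of a convex polygon with corners $1,\dots,k$. We say that this pair \emph{describes} the set of triples $x_hx_ix_j$, where $hij$ runs over the $k-2$ triangles of the triangulation.

\begin{lemma}\label{lem:unfold}
Let $F$ be a reduced filling of a cycle $C$, with $|F|=k-2$. Then $F$ is described by a triangulated $k$-gon and a closed walk $W$ of length $k$ with $[W]=C$.
\end{lemma}

\begin{proof}
Starting from a single triangle, we grow a set $F'\subseteq F$ that is described by a triangulated $(|F'|+2)$-gon and a closed walk $W'$ with $[W']=\partial F'$.

Suppose that $F'\ne F$. By linear independence, $\partial F'$ is neither $\emptyset$ nor $C$. These are the only subsets of $C$ with all degrees even, so $\partial F'$ has an edge $xy\notin C$. This edge belongs to $C+\partial F'=\partial(F\setminus F')$, and hence to a triangle $xyz\in F\setminus F'$. Add this triangle to $F'$, replace one step of $W'$ along $xy$ by the two steps through $z$, and attach a new triangle to the corresponding side of the polygon. Repeat until $F'=F$.
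\end{proof}

\begin{lemma}\label{lem:walks}
Let $\mathcal W$ be the set of closed walks $W$ of length $k$ in $K_n$ that visit exactly $v$ vertices and for which $[W]$ is an $\ell$-cycle. Put $w=k-2v+\ell$. If $\mathcal W\ne\emptyset$, then $\ell\le v\le k$, $w\ge0$, and
\[
 |\mathcal W|\le n^v\,2^k\,k^{4w+4}.
\]
\end{lemma}

\begin{proof}
The inequalities $\ell\le v\le k$ are clear. Follow a walk $W\in\mathcal W$ step by step. A step is \emph{opening} if it leads to a vertex not visited before; its edge then becomes \emph{open}. A step along an open edge, in either direction, is \emph{closing}; the edge then ceases to be open. All other steps are \emph{irregular}, and we let $b$ be their number.

There are $v-1$ opening steps, and their edges form a tree. Some edge of the cycle $[W]$ lies outside this tree, so $b\ge1$. A tree edge that is never closed is traversed exactly once, and so lies on $[W]$. There are at most $\ell-1$ such edges, and therefore at least $v-\ell$ closing steps. Thus
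\[
 1\le b\le k-(v-1)-(v-\ell)=w+1 .
\]

Call a closing step \emph{ambiguous} if, just before it, at least two open edges meet the current vertex. We claim that at most $b$ steps are ambiguous. At any moment, let $d(x)$ be the number of open edges at $x$, plus $1$ if $x$ is the current vertex, and let
\[
 \Phi=\sum_x\max\{d(x)-2,\,0\}.
\]
A step from $x$ to $y$ affects only $d(x)$ and $d(y)$, as follows.
\begin{itemize}
\item An opening step preserves $d(x)$ and raises $d(y)$ from $0$ to $2$. So $\Phi$ is unchanged.
\item A closing step lowers $d(x)$ by $2$ and preserves $d(y)$. So $\Phi$ does not increase. If the step is ambiguous, then $d(x)\ge3$ beforehand, and $\Phi$ drops by at least $1$.
\item An irregular step lowers $d(x)$ by $1$ and raises $d(y)$ by $1$. So $\Phi$ grows by at most $1$.
\end{itemize}
As $\Phi$ starts at $0$ and is never negative, the claim follows.

Now record the vertices in the order of their first visits, the set of times of the opening steps, and the set of pairs (time, destination) of the irregular and ambiguous steps. This determines $W$, because every other step follows the only open edge at the current vertex. There are at most $n^v2^k$ choices for the first two items. The third is a non-empty set of at most $2w+2$ out of $kv\le k^2$ possible pairs, so there are at most $k^{4w+4}$ choices for it.
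\end{proof}

\subsection{Small fillings are typically linear in their boundary}\label{sc:moment}

For $\lambda\ge1$, consider the following two properties of a graph $G$.
\begin{enumerate}[label=\textbf{(L\arabic*)}]
\item\label{L1} If $F$ is a reduced filling of a cycle $C$ in $G$ and $|F|\le10^5\lambda^2$, then $|F|\le\lambda|C|$.
\item\label{L2} Some $4$-cycle $C\subseteq G$ has $a_G(C)>5\lambda$.
\end{enumerate}

\begin{lemma}\label{lem:typical}
Fix $c\in(0,1/4)$, and suppose that $np\to\infty$ and $p\le cn^{-1/3}$. Then \whp\ $\G\sim G_{n,p}$ satisfies \ref{L1} and \ref{L2} with $\lambda=\ln^2n$.
\end{lemma}

\begin{proof}
Let $n$ be large and $\rho=(4c)^{3/2}<1$. Let $Y_{\ell,k}$ be the number of sets of $k-2$ triangles of $\G$ that form a reduced filling of some $\ell$-cycle. Only values $k\le\ln^5n$ are relevant to \ref{L1} and \ref{L2}, and we consider no others. Then $8pk^4\le\rho$ and $64np^3\le\rho^2$.

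Consider the fillings of this kind in $K_n$ that span $v$ vertices, and put $w=k-2v+\ell$. The number of triangulations of a $k$-gon is a Catalan number, and is at most $4^k$. So, by Lemmas~\ref{lem:unfold} and~\ref{lem:walks}, there are at most $n^v8^kk^{4w+4}$ such fillings, and there are none unless $\ell\le v\le k$ and $w\ge0$.

The union of the triangles of such a filling is a connected graph, by Lemma~\ref{lem:unfold}. Its cycle space contains $k-2$ independent vectors, so it has at least $k+v-3$ edges. Since $k=\ell+2(v-\ell)+w$, the contribution of these fillings to $\E Y_{\ell,k}$ is at most
\[
 n^v8^kk^{4w+4}p^{k+v-3}=k^4p^{-3}\,(8np^2)^{\ell}\,(64np^3)^{v-\ell}\,(8pk^4)^{w}.
\]
Summing over $v$, we obtain
\begin{equation}\label{eq:moment}
 \E Y_{\ell,k}\le k^5p^{-3}(8np^2)^{\ell}\rho^{\,k-\ell}.
\end{equation}

If \ref{L1} fails, then $Y_{\ell,k}>0$ for some $\ell\ge3$ and $k>\lambda\ell$. For such a pair we have $\ell=o(k)$ and $p^{-3}(8np^2)^\ell\le n^{3+\ell}\le n^{2\ell}\le e^{2k/\ln n}$. So~\eqref{eq:moment} gives $\E Y_{\ell,k}\le\rho^{(1-o(1))k}\le\rho^{\lambda}$. There are at most $\ln^{10}n$ such pairs, and hence \ref{L1} holds \whp

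By~\eqref{eq:moment} with $\ell=4$, the expected number of $4$-cycles of area at most $5\lambda$ is at most
\[
 8^4n^4p^5\sum_{k\ge4}k^5\rho^{\,k-4}=O(n^4p^5)=o\bigl((np)^4\bigr).
\]
By Markov's inequality and Claim~\ref{cl:classical}, \whp\ these are not all the $4$-cycles of $\G$. This is \ref{L2}.
\end{proof}

\subsection{From local to global}\label{sc:global}

\begin{proposition}\label{prop:global}
Let $\lambda\ge1$ and $\varphi(\ell)=\lambda\ell+\ell^2/10^4$. Suppose that $G$ satisfies \ref{L1} and is activated by a spanning tree. Then $a_G(W)\le\varphi(|W|)$ for every closed walk $W$ in $G$.
\end{proposition}

The theorem follows at once.

\begin{proof}[Proof of Theorem~\ref{th:main}, part 2]
By Claim~\ref{cl:classical} we may assume that $np>\frac12\ln n$, as otherwise \whp\ $\G$ has no spanning tree. By Lemma~\ref{lem:typical}, \whp\ $\G$ satisfies \ref{L1} and \ref{L2}. If a spanning tree activated such a graph, then by Proposition~\ref{prop:global} all its $4$-cycles would have area at most $\varphi(4)<5\lambda$, contrary to \ref{L2}.
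\end{proof}

To prove the proposition, we need to know that a walk of small area has a shortcut. The distance between two walks means the distance between their vertex sets.

\begin{lemma}[Besicovitch's inequality]\label{lem:rectangle}
Let $W$ be a closed walk in a connected graph $H$, divided into four consecutive subwalks $W_1,W_2,W_3,W_4$. Then
\[
 a_H(W)\ge\dist_H(W_1,W_3)\cdot\dist_H(W_2,W_4).
\]
\end{lemma}

\begin{proof}
Let $F$ be a filling of $W$ in $H$, and put $f(x)=\dist_H(x,W_1)$ and $g(x)=\dist_H(x,W_2)$. Fix integers $1\le i\le\dist_H(W_1,W_3)$ and $1\le j\le\dist_H(W_2,W_4)$. It suffices to find a triangle of $F$ on which $\max f=i$ and $\max g=j$, since different pairs $(i,j)$ then give different triangles.

Colour a vertex $x$ red if $f(x)\ge i$. Otherwise, colour it blue if $g(x)\ge j$, and green if $g(x)<j$. Call an edge \emph{mixed} if it has one blue and one green end. The walk $W_2$ has no blue vertex, $W_3$ is entirely red, and $W_4$ has no green vertex, so none of them uses a mixed edge. The walk $W_1$ has no red vertex. It starts on $W_4$, hence at a blue vertex, and ends on $W_2$, hence at a green one. So it makes an odd number of steps along mixed edges.

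Thus $\partial F=[W]$ has an odd number of mixed edges, and so does some triangle of $F$. This triangle has a blue and a green vertex. Its third vertex is red, since otherwise it would have exactly two mixed edges. On this triangle, $f$ takes a value at least $i$ and a value less than $i$, while $g$ takes a value at least $j$ and a value less than $j$. Both functions change by at most $1$ along an edge, so their maxima on the triangle are $i$ and $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
Let $G_0\subset G_1\subset\dots\subset G_s=G$ be the activation process, where $G_0$ is a spanning tree and one edge is added at each step. Write $a_t=a_{G_t}$. We prove by induction on $t$ that
\begin{equation}\label{eq:invariant}
 a_t(W)\le\varphi(|W|)\quad\text{for every closed walk $W$ in $G_t$.}
\end{equation}
This holds for $t=0$, because $[W]=\emptyset$ for every closed walk in a tree.

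Let $t\ge1$, and suppose that $G_t$ is obtained by adding the edge $xy$, which closes the triangle $xyz$. Given a closed walk $W$ of positive length in $G_t$, replace each step along $xy$ by the two steps through $z$. The result is a closed walk $W^*$ in $G_{t-1}$ with $|W^*|\le2|W|$, and $[W]+[W^*]$ is either empty or the triangle $xyz$. Hence we have the weaker bound
\begin{equation}\label{eq:weak}
 a_t(W)\le\varphi(2|W|)+1\le4\varphi(|W|).
\end{equation}
We improve~\eqref{eq:weak} to~\eqref{eq:invariant} by a second induction, on $\ell=|W|$.

\medskip\noindent\textbf{Case 1: $\ell\le10^4\lambda$.}
Split $[W]$ into edge-disjoint cycles; their total length is at most $\ell$. By~\eqref{eq:weak}, each of these cycles $C$ has $a_t(C)\le4\varphi(10^4\lambda)=8\cdot10^4\lambda^2$. A smallest filling of $C$ in $G_t$ is a reduced filling of $C$ in $G$, so \ref{L1} gives $a_t(C)\le\lambda|C|$. By~\eqref{eq:subadd}, $a_t(W)\le\lambda\ell\le\varphi(\ell)$.

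\medskip\noindent\textbf{Case 2: $\ell>10^4\lambda$.}
Now $\lambda\ell<\ell^2/10^4$, so~\eqref{eq:weak} gives $a_t(W)\le8\ell^2/10^4<(\ell/20)^2$. Divide $W$ into four consecutive subwalks, each of length at least $\ell/5$. By Lemma~\ref{lem:rectangle}, two opposite subwalks are joined in $G_t$ by a path $P$ of length at most $\ell/20$ (possibly $0$). The ends of $P$ cut $W$ into two arcs, each containing one of the other two subwalks. So the arcs have lengths $\alpha\ell$ and $(1-\alpha)\ell$ with $1/5\le\alpha\le4/5$.

Closing each arc with $P$, we obtain closed walks $W',W''$ in $G_t$ with
\[
 [W]=[W']+[W''],\qquad |W'|\le(\alpha+0.05)\ell,\qquad |W''|\le(1.05-\alpha)\ell .
\]
Both are shorter than $W$. By convexity, $|W'|^2+|W''|^2\le(0.25^2+0.85^2)\ell^2<0.8\ell^2$. Using~\eqref{eq:subadd}, the induction on $\ell$, and once more $\lambda\ell<\ell^2/10^4$, we conclude that
\[
 a_t(W)\le\varphi(|W'|)+\varphi(|W''|)\le1.1\lambda\ell+\frac{0.8\ell^2}{10^4}\le\lambda\ell+\frac{0.9\ell^2}{10^4}\le\varphi(\ell).\qedhere
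\]
\end{proof}

\section{Concluding remarks}\label{sc:remarks}

\subsection{The Linial--Meshulam complex}

In this model every triangle of $K_n$ is a \emph{face} with probability $p$, independently, and only faces may be used to activate edges. Kor\'andi, Peled and Sudakov~\cite{KPS} proved that \whp\ a star activates $K_n$ when $p\ge(1/2+\eps)n^{-1/2}$. Trees of diameter at most $n^{1/12-\eps}$ were ruled out for $p\le(2^{-7/2}-\eps)n^{-1/2}$ in~\cite[Section~6.1]{CPSTZ}. Here too the restriction can be dropped.

\begin{theorem}
Fix $c\in(0,1/8)$. If $p\le cn^{-1/2}$, then \whp\ no spanning tree activates $K_n$ in the Linial--Meshulam complex.
\end{theorem}

\begin{proof}
By monotonicity we may take $p=cn^{-1/2}$. Allow only faces in fillings. Section~\ref{sc:global} is unaffected, since the triangle used in~\eqref{eq:weak} is a face. A filling with $k-2$ triangles is now present with probability $p^{k-2}$, and
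\[
 n^v8^kk^{4w+4}p^{k-2}=k^4p^{-2}(8np)^\ell(64np^2)^{v-\ell}(8pk^4)^w .
\]
So~\eqref{eq:moment} becomes $\E Y_{\ell,k}\le k^5p^{-2}(8np)^\ell(8c)^{k-\ell}$. As $p^{-2}(8np)^\ell\le n^{2\ell}$, property \ref{L1} follows as before. The expected number of $4$-cycles of area at most $5\lambda$ is $O(n^4p^2)=o(n^4)$, which gives \ref{L2}. Proposition~\ref{prop:global} completes the proof.
\end{proof}

\subsection{Remaining questions}

Theorem~\ref{th:main} leaves a factor of $4$ between the two bounds. The authors of~\cite{CPSTZ} suspect that $n^{-1/3}$ is a sharp threshold, and our argument does not settle this.

Our proof uses the order in which edges are activated, and not merely the simple connectivity of the clique complex that activation implies. It therefore does not reprove the theorem of~\cite{Bab,CFH}. It would be interesting to know whether a similar induction shows that this complex is \whp\ not simply connected when $p\le cn^{-1/3}$ for a small constant $c>0$.

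\end{document}
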